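\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\LL}{\operatorname{L}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\newcommand{\mean}[1]{\bigl\langle #1\bigr\rangle_n}

\title[Optimal remainder in the hybrid method]{The Optimal Remainder in the Hybrid of Darboux's Method and Singularity Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hybrid method of Flajolet, Fusy, Gourdon, Panario, and Pouyanne estimates the coefficients of a product $f=PQ$, where $P$ has log-power singularities and $Q$ is finitely smooth on the unit circle. Its remainder retains about half of the smoothness of~$Q$. We remove this loss, dispense with analytic continuation, and allow any modulus of continuity. The new remainder is optimal for each individual~$P$, and for integer smoothness the worst-case error is found with its exact constant. We also determine what is gained from radial expansions of $f$ of arbitrary length: at most an explicit power of $\log n$.
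\end{abstract}

\maketitle

\section*{Introduction}

Many combinatorial generating functions cannot be continued beyond the unit circle, yet split as $f=P\cdot Q$. The \emph{singular factor} $P$ has finitely many algebraic-logarithmic singularities, and the \emph{Darboux factor} $Q$ has $s$ continuous derivatives on the closed disc. The hybrid method of Flajolet, Fusy, Gourdon, Panario, and Pouyanne \cite[Theorem~2]{FFGPP} reads the coefficients of $f$ from its expansions along a few radii. If $P$ grows like the $a$th power of the distance to its singularities ($a\le0$), the remainder is
\begin{equation}\label{old}
o(n^{-u_0}),\qquad u_0=\left\lfloor\frac{s+\lfloor a\rfloor}{2}\right\rfloor .
\end{equation}
Half of the derivatives are thus lost. The loss is still present in Burnette's recent version for bounded~$P$, where $2m$ derivatives yield $o(n^{-m})$ \cite[\S2]{Burnette}.

We determine the true remainder. When no logarithm accompanies the dominant power, it is
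\begin{equation}\label{new}
o(n^{-s})\quad(a>-1),\qquad o(n^{-s}\log n)\quad(a=-1),\qquad o(n^{-s-a-1})\quad(a<-1),
\end{equation}
plus the error with which the coefficients of $P$ itself are known. Logarithms and fractional smoothness are covered as well, and neither factor has to be continued outside the disc. No function $P\not\equiv0$ admitted in~\cite{FFGPP} allows a better bound. The worst-case error has an asymptotic equivalent, which extends classical theorems of Landau~\cite{Landau} and Stechkin~\cite{Stechkin} on the case $P=1/(1-z)$. Finally, if $f$ happens to have longer radial expansions than the hypotheses guarantee, the last bound in~\eqref{new} improves by a factor $(\log n)^{a+1}$, and no further improvement is possible.

\smallskip
{\bf Plan of the paper.} Section~\ref{prelim-sec} describes the two kinds of factors. Our main result, Theorem~\ref{main-thm}, is proved in Section~\ref{hybrid-sec}. Section~\ref{opt-sec} establishes its optimality and gives the exact constants. Section~\ref{radial-sec} deals with longer radial expansions. Examples relative to permutations form Section~\ref{perm-sec}, and Section~\ref{conc-sec} concludes.

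\section{Singular factors and Darboux factors}\label{prelim-sec}

Throughout, $D$ is the open unit disc, $Z$ is a finite nonempty subset of the unit circle, and $d(z)$ is the distance from $z$ to~$Z$. The letters $c,C$ denote positive constants. We write $\fall nj=n(n-1)\cdots(n-j+1)$ and
\[
\LL(z)=\log\frac1{1-z},\qquad \ell(x)=2+\log\frac1x\quad(0<x\le2),
\]
so that $|2+\LL(z)|\asymp\ell(|1-z|)$ in~$D$.

\subsection{Log-power functions}
As in~\cite{FFGPP}, a \emph{log-power function} is a finite linear combination of monomials $(1-z)^\alpha\LL(z)^j$, with $\alpha\in\R$ and $j\in\Z_{\ge0}$. Given such a function $\sigma_\zeta$ for each $\zeta\in Z$, set $\Sigma(z)=\sum_{\zeta\in Z}\sigma_\zeta(z/\zeta)$.

\begin{definition}\label{sing-def}
Let $a$ be the minimum of $0$ and of the exponents $\alpha$ occurring in the~$\sigma_\zeta$. Let $k$ be the largest $j$ such that $(1-z)^a\LL^j$ occurs, or $0$ if there is none. A function $P$ analytic in $D$ is a \emph{singular factor of type $(a,k)$ and precision $t\in\R$} if
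\[
P=\Sigma+R,\qquad [z^n]R=O(n^{-t-1}).
\]
The coefficient of $(1-z)^a\LL^k$ in $\sigma_\zeta$ is written $c_\zeta$.
\end{definition}

Termwise differentiation gives, for each $j\ge0$,
\begin{equation}\label{symbol}
|\sigma_\zeta^{(j)}(z)|\le C_j\,|1-z|^{a-j}\,\ell(|1-z|)^k\qquad(z\in D).
\end{equation}
We borrow two facts from singularity analysis; see \cite{FO} and \cite[Ch.~VI]{FS}.

\begin{lemma}[Singularity analysis]\label{sa-lem}
$(i)$ One has $[z^n](1-z)^\alpha\LL^j=O(n^{-\alpha-1}\log^jn)$. If $\alpha\in\Z_{\ge0}$, then $\log^jn$ may be replaced by $\log^{j-1}n$.

$(ii)$ Let $\Delta=\{|z|<r,\ z\ne1,\ |\arg(z-1)|>\phi\}$, with $r>1$ and $0<\phi<\frac\pi2$. If $P$ is analytic in $\bigcap_{\zeta\in Z}\zeta\Delta$ and $P(z)=\sigma_\zeta(z/\zeta)+O(|z-\zeta|^t)$ there as $z\to\zeta$, for each $\zeta\in Z$, then $[z^n](P-\Sigma)=O(n^{-t-1})$.
\end{lemma}

The hypothesis of $(ii)$, with $t\ge0$, is condition ${\bf D}_2$ of~\cite{FFGPP}. Definition~\ref{sing-def} keeps only its consequence for the coefficients.

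\subsection{Smooth functions}
For $s\in\Z_{\ge0}$, let $\CC^s$ consist of the functions $Q$ analytic in $D$ whose derivatives of order at most $s$ extend continuously to~$\overline D$. Its norm is $\|Q\|_s=\max_{j\le s}\|Q^{(j)}\|_\infty$.

\begin{definition}
A \emph{modulus} is a positive nondecreasing function $\omega$ on $(0,2]$ such that $\omega(h)/h$ is nonincreasing. The class $\CC^{s,\omega}$ consists of the $Q\in\CC^s$ with
\[
[Q]_{s,\omega}:=\sup_{z\ne z'}\frac{|Q^{(s)}(z)-Q^{(s)}(z')|}{\omega(|z-z'|)}<\infty .
\]
Its norm is $\|Q\|_{s,\omega}=\|Q\|_s+[Q]_{s,\omega}$.
\end{definition}

The choice $\omega\equiv1$ gives back $\CC^s$, and $\omega(h)=h^\gamma$ gives the H\"older classes. Every $Q\in\CC^s$ lies in some $\CC^{s,\omega}$ with $\omega(0^+)=0$: take a concave majorant of the modulus of continuity of~$Q^{(s)}$.

Let $T_\zeta$ be the Taylor polynomial of $Q$ of degree $s$ at~$\zeta$. Integration along $[\zeta,z]$, and Cauchy's inequality on the disc of radius $1-|z|$ about~$z$, give
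\begin{align}
|(Q-T_\zeta)^{(j)}(z)|&\le[Q]_{s,\omega}\,|z-\zeta|^{s-j}\omega(|z-\zeta|)\qquad(0\le j\le s),\label{taylor}\\
|Q^{(s+1)}(z)|&\le[Q]_{s,\omega}\,\frac{\omega(1-|z|)}{1-|z|}.\label{extra}
\end{align}

\subsection{Integral means}
Let $\mean{\varphi}$ denote the mean value of $\varphi$ on the circle $|z|=1-1/n$. For $g$ analytic in $D$, Cauchy's formula applied to $g^{(j)}$ yields
\begin{equation}\label{cauchy}
|[z^n]g|\le\frac4{\fall nj}\,\mean{|g^{(j)}|}\qquad(n\ge\max(j,2)).
\end{equation}
All our remainders are expressed in the scale
\begin{equation}\label{Lambda}
\Lambda(y)=\begin{cases}1&(a>-1),\\ \log^{k+1}y&(a=-1),\\ y^{-a-1}\log^ky&(a<-1).\end{cases}
\end{equation}
It arises because $|1-z|\asymp x+|\theta|$ for $z=e^{-x+i\theta}$, $0<x\le1$, $|\theta|\le\pi$, whence
\begin{equation}\label{meanLambda}
\mean{|1-z|^a\ell(|1-z|)^k}\asymp\Lambda(n).
\end{equation}
For lower bounds we use $M(g,x)=\frac1{2\pi}\int_{-\pi}^\pi|g(e^{-x+i\theta})|\,d\theta$.

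\begin{lemma}[Means of a singular factor]\label{mean-lem}
Let $P\not\equiv0$ be a singular factor of precision $t\ge0$. As $x\to0^+$, one has $M(P,x)\asymp\Lambda(1/x)$. If $a\ge-1$, then $M(P,x)\sim K_P\Lambda(1/x)$, where
\begin{equation}\label{KP}
K_P=\frac1{2\pi}\int_{-\pi}^\pi|P(e^{i\theta})|\,d\theta\quad(a>-1),\qquad
K_P=\frac{\sum_\zeta|c_\zeta|}{\pi(k+1)}\quad(a=-1).
\end{equation}
Moreover, if $x\le y$ and $y$ is small enough, the arcs on which $d(z)\ge y$ contribute at least $c\Lambda(1/y)$ to $M(P,x)$.
\end{lemma}

\begin{proof}
The coefficients of $R$ are square-summable, so $R$ belongs to the Hardy space $H^2\subset H^1$. If $a>-1$, then $P\in H^1$. The functions $P(e^{-x+i\theta})$ then converge in $L^1$ to a nonzero boundary function \cite[Ch.~2]{Duren}, and all the claims follow.

If $a\le-1$, then $M(R,x)=O(1)$ is negligible. As $z=\zeta e^{-x+i\theta}\to\zeta$, we have $|\Sigma(z)|=(|c_\zeta|+o(1))\,d^a\ell(d)^k$ with $d\sim\sqrt{x^2+\theta^2}$, and some $c_\zeta$ is nonzero. It remains to integrate over $|\theta|\le\delta$, or over $2y\le|\theta|\le\delta$ for the last claim, with $\delta$ small.
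\end{proof}

\section{The sharp hybrid method}\label{hybrid-sec}

In~\cite{FFGPP}, the error is shown to be a smooth function, and Darboux's lemma is then applied. We differentiate once more than $Q$ allows on the boundary, and integrate just inside the disc.

\subsection{Basic inequalities}
The first inequality holds for an arbitrary analytic factor.

\begin{theorem}\label{basic-thm}
Let $\sigma$ be analytic in $D$, and put $W(z)=\max_{j\le s+1}|1-z|^j|\sigma^{(j)}(z)|$. For $Q\in\CC^{s,\omega}$ and $n\ge2s+2$,
\[
\bigl|[z^n]\,\sigma\cdot(Q-T_1)\bigr|\le4^{s+2}\,[Q]_{s,\omega}\;n^{-s}\omega(1/n)\,\mean{W}.
\]
\end{theorem}

\begin{proof}
Assume $[Q]_{s,\omega}\le1$ and let $S=Q-T_1$. On the circle $|z|=1-1/n$ we have $|1-z|\ge1/n$, so that $\omega(|1-z|)\le n|1-z|\,\omega(1/n)$. By \eqref{taylor} and~\eqref{extra},
\[
|S^{(j)}(z)|\le n\,\omega(1/n)\,|1-z|^{s+1-j}\qquad(0\le j\le s+1).
\]
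Leibniz's rule gives $|(\sigma S)^{(s+1)}|\le2^{s+1}n\,\omega(1/n)\,W$. Now apply \eqref{cauchy} with $j=s+1$, and use $\fall n{s+1}\ge(n/2)^{s+1}$.
\end{proof}

The second estimate takes the place of analytic continuation.

\begin{lemma}[The product $R\cdot Q$]\label{rough-lem}
Let $r_n=[z^n]R=O(n^{-t-1})$, where $t\ge0$ if $s=0$. Uniformly for $\|Q\|_{s,\omega}\le1$,
\[
[z^n]RQ=O\bigl(n^{-s}\omega(1/n)+n^{-t-1}\bigr).
\]
\end{lemma}

\begin{proof}
Let $q_m=[z^m]Q$. Parseval's identity for $Q^{(s+1)}$ on $|z|=1-1/N$, combined with~\eqref{extra}, shows that
\begin{equation}\label{block}
\Bigl(\sum_{N\le m\le2N}|q_m|^2\Bigr)^{1/2}\le CN^{-s}\omega(1/N)\qquad(N\ge2s+2).
\end{equation}
Split $\sum_mq_mr_{n-m}$ at $m=n/2$.

\smallskip
---~\emph{The range $m>n/2$.} By Cauchy--Schwarz, it contributes
\[
O\Bigl(n^{-s}\omega(1/n)\bigl(\textstyle\sum_{m\le n}|r_m|^2\bigr)^{1/2}\Bigr).
\]
If $t>-\frac12$, the last factor is bounded. Otherwise it is $O(n^{-t})$ and $s\ge1$, so the contribution is $O(n^{-t-1})$.

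\smallskip
---~\emph{The range $m\le n/2$.} It contributes $O(n^{-t-1}\sum_{m\le n}|q_m|)$. By~\eqref{block},
\[
\sum_{m\le n}|q_m|\le C+C\sum_{N=2^j\le n}N^{1/2-s}\omega(1/N).
\]
This is bounded if $s\ge1$. If $s=0$, it is $O(n\,\omega(1/n))$, because $\omega(1/N)\le(n/N)\,\omega(1/n)$. As $t\ge0$ in that case, the contribution is $O(\omega(1/n))$.
\end{proof}

\subsection{Hybridization}
The final formula involves only the behaviour of $f$ along radii.

\begin{definition}
A \emph{radial expansion of $f$ at $\zeta$ with error $\varrho$} is any log-power function $A_\zeta$ such that $f(\zeta(1-x))=A_\zeta(1-x)+O(\varrho(x))$ as $x\to0^+$.
\end{definition}

\begin{theorem}[Sharp hybrid method]\label{main-thm}
Let $f=P\cdot Q$, and assume the following.
\begin{itemize}
\item[${\bf H}_1$:] $Q\in\CC^{s,\omega}$, for some $s\in\Z_{\ge0}$ and some modulus $\omega$.
\item[${\bf H}_2$:] $P$ is a singular factor of type $(a,k)$ and precision $t$. Here $t$ is any real number if $s\ge1$, and $t\ge0$ if $s=0$.
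\end{itemize}
Put $\nu=1$ if $t\in\Z_{\ge0}$ and $\nu=0$ otherwise. Then $f$ has at each $\zeta\in Z$ a radial expansion $A_\zeta$ with error
\[
\varrho(x)=x^{s+a}\omega(x)\ell(x)^k+x^t\ell(x)^\nu .
\]
For every choice of such expansions,
\begin{equation}\label{main}
[z^n]f=\sum_{\zeta\in Z}\zeta^{-n}[z^n]A_\zeta+O\bigl(n^{-s}\omega(1/n)\Lambda(n)+n^{-t-1}\bigr).
\end{equation}
In particular, $Q\in\CC^s$ yields the remainder $o(n^{-s}\Lambda(n))+O(n^{-t-1})$.
\end{theorem}

\begin{proof}
Start from the identity
\[
f-\sum_\zeta\sigma_\zeta(z/\zeta)T_\zeta(z)=RQ+\sum_\zeta\sigma_\zeta(z/\zeta)\bigl(Q-T_\zeta\bigr)(z).
\]
Apply Lemma~\ref{rough-lem} to $RQ$. Apply Theorem~\ref{basic-thm}, after a rotation, to each remaining term, using \eqref{symbol} and~\eqref{meanLambda}. This proves \eqref{main} with the log-power function $A^0_\zeta(z)=\sigma_\zeta(z)T_\zeta(\zeta z)$ in place of~$A_\zeta$.

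Next we construct a radial expansion. Let $z=\zeta(1-x)$ and $j=\max(0,\lceil t\rceil)$. Then
\[
R^{(j)}(z)=O\Bigl(1+\sum_{m\ge1}m^{j-t-1}(1-x)^m\Bigr)=O\bigl(x^{t-j}\ell(x)^\nu\bigr).
\]
Integrating $j$ times, we see that $R(z)$ is a polynomial in $x$ plus $O(x^t\ell^\nu)$. The functions $\sigma_{\zeta'}(z/\zeta')$ with $\zeta'\ne\zeta$ are analytic at~$\zeta$. With~\eqref{taylor}, we obtain a polynomial $p_\zeta$ such that
\begin{equation}\label{others}
\bigl(P(z)-\sigma_\zeta(z/\zeta)\bigr)Q(z)=p_\zeta(1-x)+O\bigl(x^s\omega(x)+x^t\ell^\nu\bigr).
\end{equation}
Also $\sigma_\zeta(z/\zeta)Q(z)=A_\zeta^0(1-x)+O(x^{s+a}\omega(x)\ell^k)$. Since $a\le0$, the function $A^0_\zeta+p_\zeta$ is a radial expansion with error~$\varrho$. Its coefficients are eventually those of~$A^0_\zeta$.

Finally, two radial expansions differ by a log-power function that is $O(\varrho)$ on the radius. Distinct monomials have distinct orders of growth, so each monomial $(1-z)^\alpha\LL^j$ of this difference satisfies $x^\alpha\ell^j=O(\varrho)$. If $x^\alpha\ell^j=O(x^t\ell^\nu)$, its $n$th coefficient is $O(n^{-t-1})$ by Lemma~\ref{sa-lem}$(i)$. Otherwise $x^t\ell^\nu=o(x^\alpha\ell^j)$, which forces $x^\alpha\ell^j=O(x^{s+a}\omega(x)\ell^k)$. The coefficient is then $O(n^{-s-a-1}\omega(1/n)\log^kn)$, which is $O(n^{-s}\omega(1/n)\Lambda(n))$.
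\end{proof}

Under the hypotheses of \cite[Theorem~2]{FFGPP}, the first term of the remainder is always $o(n^{-2u_0})$. The condition $t>u_0$ imposed there is no longer needed. When it holds, cutting the radial expansions at order $x^{u_0}$ costs $O(n^{-u_0-1})$, so \eqref{old} is recovered.

In this comparison we read that theorem as it is proved: $P=O(|z-\zeta|^a)$, and $s+\lfloor a\rfloor\ge-1$, so that at most $s$ derivatives are interpolated. The statement in the arXiv version attaches the order $a$ to $f$ instead of~$P$, which is not sufficient. Indeed, $f=\exp(-\frac{1+z}{1-z})$ is bounded and has radial expansion $0$ at~$1$. It is the product of $P=(1-z)^{-9}$ and $Q=(1-z)^9f\in\CC^4$. Yet $[z^n]f\ne o(n^{-2})$, since $f$ is discontinuous at~$1$.

\smallskip
Using Cauchy's formula for a derivative near the boundary is a classical device; compare \cite{FO} and \cite[\S2.2]{HS}. Burnette~\cite{Burnette} combines Taylor's and Leibniz's formulas much as in Theorem~\ref{basic-thm}, but stops at order $s/2$. Manstavi\v{c}ius~\cite{Man} and Zacharovas~\cite{Zach} also work without continuation. They obtain the leading term, with a remainder, for positive singular factors of a different kind. For $P=(1-z)^a$ with $a<0$, the quotient $[z^n]PQ/[z^n]P$ is a Ces\`aro mean of the Taylor series of $Q$ at~$1$. Many approximation rates for these means are classical \cite[Ch.~III]{Zyg}, and exact bounds in particular cases appear in \cite{RSS,SCS}.

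\section{Optimality}\label{opt-sec}

The term $n^{-t-1}$ in \eqref{main} is already needed for $Q=1$. We now show that the other term is needed for every~$P$.

\subsection{Test polynomials}
For $g$ analytic in $D$, set
\[
\NN_m(g)=\max\bigl\{|[z^m]gh|:\ h\text{ a polynomial},\ \deg h\le2m,\ \|h\|_\infty\le1\bigr\}.
\]

\begin{lemma}\label{test-lem}
One has $M(g,x)\le\sup_j\NN_j(g)$ for all $x>0$. For $m\ge1$ and $\beta\ge2$,
\[
\NN_m(g)\ge M(g,\beta/m)-22\,\beta e^{-\beta}M(g,1/m).
\]
\end{lemma}

\begin{proof}
The sequence $\NN_j(g)$ is nondecreasing, as one sees on replacing $h$ by $zh$. Cauchy's formula gives $\NN_j(g)\le e^{jx}M(g,x)$.

Let $F_j$ be the Fej\'er operator, which multiplies the Fourier coefficient of index $p$ by $\max(0,1-|p|/(j+1))$. It does not increase the supremum norm. Choose $u$ on the unit circle with $|u|\le1$ and $u\,F_jg=|F_jg|$. The polynomial $h=z^jF_ju$ is admissible, and $[z^j]gh=\frac1{2\pi}\int u\,F_jg\,d\theta$. Hence $\NN_j(g)\ge M(F_jg,0)$.

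Comparing coefficients, we have $g(\rho z)=(1-\rho)^2\sum_{j\ge0}(j+1)\rho^jF_jg(z)$. Therefore
\[
M(g,x)\le(1-\rho)^2\sum_{j\ge0}(j+1)\rho^j\NN_j(g),\qquad\rho=e^{-x}.
\]
The weights have sum~$1$, which proves the first claim. Now take $x=\beta/m$ and put $q=e^{-(\beta-1)/m}$. The terms with $j\le m$ contribute at most $\NN_m(g)$. The others contribute at most $M(g,1/m)$ times
\[
(1-\rho)^2\sum_{j>m}(j+1)q^j=\Bigl(\frac{1-\rho}{1-q}\Bigr)^2q^{m+1}\bigl(1+(m+1)(1-q)\bigr)\le4\cdot e^{1-\beta}\cdot2\beta .\qedhere
\]
\end{proof}

Let $P\not\equiv0$ have precision $t\ge0$. For fixed $\beta$ and large $n$, we have $\Lambda(n/\beta)\ge\frac12\beta^a\Lambda(n)$. Lemmas \ref{mean-lem} and~\ref{test-lem}, with $\beta$ large, then give
\begin{equation}\label{Nlower}
\NN_n(P)\ge c\Lambda(n),\qquad\text{and}\qquad\NN_n(P)\ge(K_P-o(1))\Lambda(n)\quad\text{if }a\ge-1.
\end{equation}
For the second inequality, let $n\to\infty$ first and $\beta\to\infty$ afterwards.

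A sequence of test functions is turned into a single function as follows.

\begin{lemma}\label{ubp-lem}
Let $(\Psi_n)$ be bounded in $\CC^{s,\omega}$, and let $\eta_n>0$. If $[z^n]P\Psi_n\ne O(\eta_n)$, then some $Q=\sum_j\epsilon_j\Psi_j$ with $\sum_j|\epsilon_j|<\infty$ satisfies $[z^n]PQ\ne O(\eta_n)$.
\end{lemma}

\begin{proof}
The maps $(\epsilon_j)\mapsto\eta_n^{-1}[z^n]P\sum_j\epsilon_j\Psi_j$ are continuous linear forms on the space of absolutely summable sequences. Their norms are unbounded, and the Banach--Steinhaus theorem applies.
\end{proof}

\subsection{The order of the remainder}
Call $Q\in\CC^s$ \emph{flat} if $T_\zeta=0$ for all $\zeta\in Z$. For flat $Q$, one may take $A_\zeta=0$ in~\eqref{main}, so that $[z^n]PQ$ is the remainder itself.

\begin{theorem}[Optimality]\label{opt-thm}
Let $P\not\equiv0$ be any singular factor of precision $t\ge0$, and let $s,\omega$ be arbitrary. For large $n$,
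\[
\sup\bigl\{|[z^n]PQ|:\ Q\text{ flat},\ \|Q\|_{s,\omega}\le1\bigr\}\ge c\,n^{-s}\omega(1/n)\Lambda(n).
\]
For every positive sequence $\delta_n\to0$, some flat $Q\in\CC^{s,\omega}$ satisfies
\[
[z^n]PQ\ne O\bigl(\delta_n\,n^{-s}\omega(1/n)\Lambda(n)\bigr).
\]
\end{theorem}

\begin{proof}
Let $h_n$ attain $\NN_n(P)$, and set
\[
\Psi_n(z)=n^{-s}\omega(1/n)\,h_n(z)\prod_{\zeta\in Z}\bigl(1-(z/\zeta)^{n+1}\bigr)^{s+1}.
\]
This polynomial is flat. The product is $1$ modulo $z^{n+1}$, so \eqref{Nlower} gives $|[z^n]P\Psi_n|\ge c\,n^{-s}\omega(1/n)\Lambda(n)$. As $\deg\Psi_n=O(n)$, Bernstein's inequality $\|p'\|_\infty\le\deg(p)\|p\|_\infty$ gives $\|\Psi_n^{(j)}\|_\infty\le Cn^{j-s}\omega(1/n)$ for $j\le s+1$. For $|z-z'|=x$, it follows that
\[
|\Psi_n^{(s)}(z)-\Psi_n^{(s)}(z')|\le C\omega(1/n)\min(1,nx)\le C\omega(x).
\]
Thus $(\Psi_n)$ is bounded in $\CC^{s,\omega}$, which proves the first claim. Lemma~\ref{ubp-lem} gives the second.
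\end{proof}

With $\omega\equiv1$, we see that no rate can be added to the little-oh terms in~\eqref{new}.

Some restriction on $t$ is also necessary when $s=0$. By a theorem of Littlewood \cite[App.~A]{Duren}, signs can be chosen so that $P=\sum_{n\ge1}\pm n^{-1/2}z^n\notin H^1$. Here $\Sigma=0$ and $t=-\frac12$. By Lemmas \ref{test-lem} and~\ref{ubp-lem}, $[z^n]PQ$ is unbounded for some $Q\in\CC^0$, so \eqref{main} fails.

\subsection{The exact constant}
We now consider the ball $\|Q\|_s\le1$. Let $U_\zeta$ be the Taylor polynomial of $Q$ of degree $s-1$ at $\zeta$, with $U_\zeta=0$ if $s=0$. The error of the corresponding hybrid formula is
\[
E_n(Q)=[z^n]PQ-\sum_{\zeta\in Z}[z^n]\,\sigma_\zeta(z/\zeta)U_\zeta(z).
\]
For $a<-1$, an extremal problem in a half-plane appears. Let $\GG_s$ be the set of functions $G$ analytic in $\Re w>0$ with $|G^{(j)}(w)|\le|w|^{s-j}$ for $0\le j\le s$. Put
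\[
J(G)=\frac{(-1)^s}{2i\pi}\int_{1-i\infty}^{1+i\infty}e^w\bigl(w^aG(w)\bigr)^{(s)}dw,\qquad
\kappa(a,s)=\sup_{G\in\GG_s}|J(G)|.
\]
The integrand is $O(|w|^a)$ uniformly in $G$, so $\kappa(a,s)$ is finite.

\begin{theorem}[Exact constant]\label{const-thm}
Let $P\not\equiv0$ be a singular factor whose precision satisfies $t\ge0$ and $n^{-t-1}=o(n^{-s}\Lambda(n))$. Then
\[
\sup_{\|Q\|_s\le1}|E_n(Q)|\sim K\,n^{-s}\Lambda(n),\qquad
K=\begin{cases}K_P&(a\ge-1),\\ \kappa(a,s)\sum_\zeta|c_\zeta|&(a<-1),\end{cases}
\]
with $K_P$ given by~\eqref{KP}. The same holds if the supremum is restricted to those $Q$ for which all the $U_\zeta$ vanish.
\end{theorem}

In the restricted case, $Q$ and $-Q$ have the same Taylor data. Hence no formula built from the $U_\zeta$, linear or not, achieves a smaller constant. For $P=1/(1-z)$, the theorem gives $(\log n)/(\pi n^s)$, as found by Landau~\cite{Landau} for $s=0$ and by Stechkin~\cite{Stechkin} for $s\ge1$.

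\begin{proof}
Let $\|Q\|_s\le1$ and $S_\zeta=Q-U_\zeta$. Then $S_\zeta^{(s)}=Q^{(s)}$, and $|S_\zeta^{(j)}(z)|\le|z-\zeta|^{s-j}$ for $j\le s$. Moreover,
\[
E_n(Q)=[z^n]RQ+\sum_\zeta[z^n]\,\sigma_\zeta(z/\zeta)S_\zeta(z).
\]
When examining one term of the sum, we rotate so that $\zeta=1$ and drop the index.

\smallskip
---~\emph{The case $a\ge-1$.} We claim that, uniformly in $Q$,
\begin{equation}\label{reduce}
\fall ns\,E_n(Q)=[z^{n-s}]PQ^{(s)}+o(\Lambda(n)).
\end{equation}
This is trivial for $s=0$, so let $s\ge1$. The function
\[
X=(\sigma S)^{(s)}-\sigma Q^{(s)}=\sum_{j=1}^s\binom sj\sigma^{(j)}S^{(s-j)}
\]
satisfies $|X'|\le C|1-z|^{a-1}\ell(|1-z|)^k$. By~\eqref{cauchy},
\[
[z^{n-s}]X=O\Bigl(\frac1n\int_{1/n}^2x^{a-1}\ell(x)^k\,dx\Bigr)=o(\Lambda(n)).
\]
As for $R$, we have
\[
\fall ns[z^n]RQ-[z^{n-s}]RQ^{(s)}=\sum_{m\le n}(\fall ns-\fall ms)\,q_mr_{n-m},
\]
where $0\le\fall ns-\fall ms\le s(n-m)n^{s-1}$. By \eqref{block} with $\omega\equiv1$, the sum $\sum|q_m|$ is bounded, so the range $m\le n/2$ contributes $O(n^{s-t-1})=o(\Lambda(n))$. Since $(n-m)r_{n-m}=O(1)$, the range $m>n/2$ contributes $O(n^{s-1}\sum_{n/2<m\le n}|q_m|)=O(n^{-1/2})$. This proves~\eqref{reduce}.

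For every $\beta>0$, we have $|[z^{n-s}]PQ^{(s)}|\le e^{1/\beta}M(P,1/(\beta n))$. Lemma~\ref{mean-lem} and $\beta\to\infty$ give the upper bound. For the lower bound, let $m=\lfloor n/2\rfloor$ and let $h_m$ attain $\NN_m(P)$. Let $Q_n$ be obtained from $z^{n-s-m}h_m$ by $s$ integrations from the origin. By \eqref{Nlower} and~\eqref{reduce},
\begin{equation}\label{extremal}
\begin{gathered}
|E_n(Q_n)|\ge(K-o(1))\,n^{-s}\Lambda(n),\\
\|Q_n^{(s)}\|_\infty\le1+o(1),\qquad\|Q_n^{(j)}\|_\infty=o(1)\quad(j<s),
\end{gathered}
\end{equation}
the last estimate coming from integration along radii.

\smallskip
---~\emph{The case $a<-1$, upper bound.} By Lemma~\ref{rough-lem} with $\omega\equiv1$, the term $[z^n]RQ$ is $o(n^{-s}\Lambda(n))$ uniformly. Let $Q$ depend on $n$, and consider the rescaled functions
\[
G_{n,\zeta}(w)=n^sS_\zeta\bigl(\zeta(1-w/n)\bigr)\qquad(|w-n|<n).
\]
They satisfy the inequalities defining $\GG_s$, on discs that exhaust the half-plane. Suppose that $G_{n,\zeta}\to G$ locally uniformly along a subsequence. Then $G\in\GG_s$, and we claim that along this subsequence
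\begin{equation}\label{local}
[z^n]\,\sigma_\zeta(z/\zeta)S_\zeta(z)=\bigl(\zeta^{-n}c_\zeta J(G)+o(1)\bigr)\,n^{-s}\Lambda(n).
\end{equation}
Take $\zeta=1$ and $z=(1-1/n)e^{-iy/n}$, with $|y|\le\pi n$. Then
\[
\fall ns[z^n]\sigma S=\frac1{2\pi n}\int_{-\pi n}^{\pi n}(\sigma S)^{(s)}(z)\,z^{s-n}\,dy .
\]
For fixed $y$, we have $w=n(1-z)\to1+iy$ and $z^{s-n}\to e^{1+iy}$. Also $\sigma(1-w/n)/(n^{-a}\log^kn)\to c_1w^a$, locally uniformly in $\Re w>0$. The integrand divided by $n^{-a}\log^kn$ therefore tends to $(-1)^sc_1e^w(w^aG)^{(s)}$, evaluated at $w=1+iy$. By~\eqref{symbol}, this quotient is $O((1+|y|)^a)$. Dominated convergence proves~\eqref{local}. By Montel's theorem, every subsequence has a further one along which all the $G_{n,\zeta}$ converge. The upper bound follows.

\smallskip
---~\emph{The case $a<-1$, lower bound.} Take $G\in\GG_s$, with $h=G^{(s)}$. Replace $h$ by $h(w+\eta)/(1+\eta w)$, and $G$ by the $s$-fold integral of this function from~$0$. We remain in $\GG_s$, and by dominated convergence $J(G)$ changes arbitrarily little as $\eta\to0^+$. So we may assume that $h$ is continuous on $\Re w\ge0$ and tends to $0$ at infinity. Then $G^{(j)}(w)=o(|w|^{s-j})$ at infinity. Put
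\[
Q_{n,\zeta}(z)=n^{-s}G\bigl(n(1-z/\zeta)\bigr).
\]
Its derivatives of order less than $s$ tend to $0$ uniformly on~$\overline D$. Its $s$th derivative is bounded by~$1$ and tends to $0$ uniformly away from~$\zeta$. Its rescaled function equals $G$ at $\zeta$, and tends to $0$ at the other points of~$Z$. By~\eqref{local},
\[
E_n(Q_{n,\zeta})=\bigl(\zeta^{-n}c_\zeta J(G)+o(1)\bigr)n^{-s}\Lambda(n).
\]
Add the $Q_{n,\zeta}$ with unimodular weights that align these values. Letting $|J(G)|$ tend slowly to $\kappa(a,s)$, we obtain functions $Q_n$ satisfying~\eqref{extremal}. Theorem~\ref{opt-thm} and the upper bound show that $\kappa(a,s)>0$.

\smallskip
---~\emph{The restricted supremum.} In both cases, let $H_n$ be the Hermite polynomial of degree less than $s|Z|$ that matches the derivatives of $Q_n$ of order less than $s$ on~$Z$. By~\eqref{extremal}, $\|H_n\|_s\to0$, so $E_n(H_n)=o(n^{-s}\Lambda(n))$ by the upper bound. The functions $(Q_n-H_n)/\|Q_n-H_n\|_s$ then give the lower bound in both forms.
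\end{proof}

The constant is explicit for strong singularities:
\begin{equation}\label{kappa}
\kappa(a,s)=\frac1{s!\,\Gamma(-a-s)}\qquad(a\le-s-2).
\end{equation}
For $s=0$, apply the theorem to $P=(1-z)^a$. Ces\`aro means of order at least $1$ have a nonnegative kernel \cite[Ch.~III]{Zyg}, so $Q=1$ is extremal. For $s\ge1$, integrate by parts in $J(G)$ and insert
\[
G(w)=\frac{w^s}{(s-1)!}\int_0^1(1-u)^{s-1}G^{(s)}(uw)\,du .
\]
This gives $|J(G)|\le\kappa(a+s,0)/s!$, with equality for $G=w^s/s!$.

\section{Longer radial expansions}\label{radial-sec}

A given function $f$ may have radial expansions beyond the order $s+a$ guaranteed by Theorem~\ref{main-thm}. One may ask whether this extra information lowers the remainder. Its exact effect is to replace $\Lambda(n)$ by $\Lambda(n/\log n)$. This changes nothing if $a\ge-1$, and gains a factor $(\log n)^{a+1}$ if $a<-1$.

\begin{theorem}\label{radial-thm}
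Let $P\not\equiv0$ be a singular factor of type $(a,k)$, with precision $t\ge0$ such that $t>s+a$.

$(i)$ Let $Q\in\CC^s$ and $\epsilon>0$. If $f=PQ$ has at each $\zeta\in Z$ a radial expansion $A_\zeta$ with error $x^{s+a+\epsilon}$, then
\[
[z^n]f=\sum_{\zeta\in Z}\zeta^{-n}[z^n]A_\zeta+o\bigl(n^{-s}\Lambda(n/\log n)\bigr).
\]

$(ii)$ For every positive sequence $\delta_n\to0$, there is $Q\in\CC^s$ such that $f=PQ$ satisfies $f(\zeta(1-x))=O(x^N)$ for all $N$ and all $\zeta\in Z$, while
\[
[z^n]f\ne O\bigl(\delta_n\,n^{-s}\Lambda(n/\log n)\bigr).
\]
\end{theorem}

The gain comes from a standard Phragm\'en--Lindel\"of argument.

\begin{lemma}[Propagation from a radius]\label{PL-lem}
Let $\psi$ be bounded and analytic in~$D$, with $\psi(1-x)=O(x^\epsilon)$. Then, with $c=2\epsilon/\pi$,
\[
|\psi(z)|\le C\,|1-z|^{c(1-|z|)/|1-z|}\qquad(z\in D,\ |1-z|\le1).
\]
\end{lemma}

\begin{proof}
Put $v=(1-z)/(1+z)=e^u$ and $\phi=\Im u\in(-\frac\pi2,\frac\pi2)$. In the strip $0<\phi<\frac\pi2$, the function $\psi\exp(-\epsilon u-i\epsilon u^2/\pi)$ has absolute value $|\psi|\,|v|^{-\epsilon(1-2\phi/\pi)}$. It is bounded at both edges and is $O(e^{\epsilon|\Re u|})$ inside. Hence it is bounded, by the Phragm\'en--Lindel\"of principle. Treating $\phi<0$ in the same way, we get $|\psi|\le C|v|^{\epsilon(1-2|\phi|/\pi)}$. Finally,
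\[
\frac\pi2-|\phi|\ge\cos\phi=\frac{1-|z|^2}{|1-z|\,|1+z|}\ge\frac{1-|z|}{|1-z|},
\]
and $|v|\le|1-z|$ when $|1-z|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{radial-thm}$(i)$]
We may decrease $\epsilon$. If $a\ge-1$, apply Theorem~\ref{main-thm} with a modulus such that $\omega(h)\ge h^\epsilon$ and $\omega(0^+)=0$.

Now let $a<-1$. By Lemma~\ref{rough-lem}, $[z^n]RQ$ is negligible. It is thus enough to compare $\sigma_\zeta(z/\zeta)Q(z)$ with $A_\zeta(z/\zeta)$. Take $\zeta=1$ and drop the index. With the polynomial $p$ of~\eqref{others}, set
\[
g=\sigma Q+p-A=\sigma(Q-T)-B,\qquad B=A-p-\sigma T.
\]
We must prove that $[z^n]g=o(n^{-s}\Lambda(n/\log n))$.

By~\eqref{others}, $g(1-x)=O(x^{s+a+\epsilon})$ if $\epsilon$ is small. By~\eqref{taylor}, $\sigma(Q-T)=o(x^{s+a}\ell^k)$ on the radius. So the log-power function $B$, and hence each of its monomials, is $o(x^{s+a}\ell^k)$ there. Differentiating termwise and using Leibniz's rule, we find that the functions
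\[
\psi_j(z)=\frac{g^{(j)}(z)}{(1-z)^{s+a-j}(2+\LL(z))^k}\qquad(0\le j\le s)
\]
are bounded in $D$ and tend to $0$ as $z\to1$.

Apply Lemma~\ref{PL-lem} to $\psi_0$. On the disc $|z-(1-x)|\le x/2$ we have $1-|z|\ge|1-z|/3$, so $\psi_0=O(x^{c/3})$ there. Cauchy's inequality then gives $\psi_s(1-x)=O(x^{c/3})$, and the lemma applies to $\psi_s$ as well.

Let $|z|=1-1/n$ and $d=|1-z|$. For $d\le n^{-1/2}$, we obtain $|\psi_s|\le C\exp(-c'\log n/(nd))$ with $c'>0$. For $d>n^{-1/2}$, we have $nd\ge\log n$. On the whole circle, therefore, $|\psi_s|^{1/2}\le C\min(1,nd/\log n)^{-a}$, and
\[
|g^{(s)}(z)|\le C\,|\psi_s(z)|^{1/2}\max\Bigl(d,\frac{\log n}n\Bigr)^a\log^kn .
\]
For fixed $\delta>0$, the arc $d\le\delta$ contributes at most $C\sup_{d\le\delta}|\psi_s|^{1/2}\,\Lambda(n/\log n)$ to $\mean{|g^{(s)}|}$. The rest contributes $O_\delta(1)$. Let $n\to\infty$, then $\delta\to0$, and apply~\eqref{cauchy}.
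\end{proof}

\begin{proof}[Proof of Theorem~\ref{radial-thm}$(ii)$]
Choose $\lambda_n\to\infty$ with $\lambda_n\le\log n$ and $\delta_n\lambda_n^{-a}\to0$. Put $\mu=\lambda_n\log n$ and $m=\lceil n/2\rceil$, and define
\[
\chi(w)=\exp\Bigl(-\frac{\mu^2}{1+w}-\frac1{\sqrt w}\Bigr),\qquad X_n(z)=\prod_{\zeta\in Z}\chi\bigl(n(1-z/\zeta)\bigr).
\]
Let $h$ attain $\NN_m(PX_n)$. Our test function, for large $n$, is $\Psi_n=n^{-s}z^{n-m}hX_n$.

\smallskip
---~\emph{Smoothness.} In $\Re w>0$, we have $\Re\frac1{1+w}\ge|1+w|^{-2}$ and $\Re w^{-1/2}\ge|2w|^{-1/2}$. In particular $|\chi|\le1$. The $j$th derivative of $e^{-\mu^2/(1+w)}$ is at most $C_j(1+\xi)^je^{-\xi}$ in absolute value, where $\xi=\mu^2/|1+w|^2$. That of $e^{-1/\sqrt w}$ is $e^{-1/\sqrt w}$ times a polynomial in $w^{-1/2}$. So each derivative of $\chi$ is bounded, uniformly in~$\mu$, and $\|X_n^{(j)}\|_\infty\le C_jn^j$. With Bernstein's inequality for $z^{n-m}h$, this gives $\|\Psi_n\|_s\le C$.

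\smallskip
---~\emph{Radial decay.} For $0<x<1$, we have $\frac{nx}2+\frac{\mu^2}{1+nx}\ge\mu-\frac12$. Therefore
\begin{equation}\label{decay}
|\Psi_n(\zeta(1-x))|\le Ce^{-\mu}e^{-1/\sqrt{nx}}\le C_Ne^{-\mu}(nx)^N\le C'_Nx^N
\end{equation}
uniformly in $n$, because $\mu/\log n\to\infty$.

\smallskip
---~\emph{The coefficient.} Fix $\beta\ge2$. Let $|z|=e^{-\beta/m}$ with $d(z)\ge\sqrt\beta\,\mu/n$. Each $w=n(1-z/\zeta)$ then satisfies $|w|\ge\sqrt\beta\,\mu$ and
\[
\Re w=\frac n2(1-|z|^2)+\frac{|w|^2}{2n}\le2\beta+\frac{|w|^2}{2n}.
\]
For large $n$, it follows that $\mu^2\,\Re\frac1{1+w}\le3+\frac{\mu^2}{2n}\le4$, so $|\chi(w)|\ge e^{-5}$. By the last claim of Lemma~\ref{mean-lem},
\[
M(PX_n,\beta/m)\ge c\,\beta^{a/2}\Lambda(n/\mu),
\]
with $c$ independent of~$\beta$.

On the other hand, $M(PX_n,1/m)\le C\Lambda(n/\mu)$. For $a\ge-1$, this follows from $|X_n|\le1$ and $\Lambda(n/\mu)\sim\Lambda(n)$. For $a<-1$, note that $nd(z)\ge1$ on $|z|=e^{-1/m}$, so that $|X_n|\le\exp(-\mu^2/(2nd)^2)$. Hence $|\Sigma X_n|\le C\max(d,\mu/n)^a\log^kn$, which has the required mean, while $R$ contributes $O(1)$.

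Lemma~\ref{test-lem}, with $\beta$ large, now gives
\[
n^s\,|[z^n]P\Psi_n|=\NN_m(PX_n)\ge c\,\Lambda(n/\mu)\ge c'\lambda_n^a\,\Lambda(n/\log n).
\]
Since $\lambda_n^a/\delta_n\to\infty$, Lemma~\ref{ubp-lem} provides $Q=\sum\epsilon_j\Psi_j\in\CC^s$ with the stated coefficient property. The bound \eqref{decay} passes to~$Q$. It then passes to $f$, because $P$ grows at most like a power of $1/x$ along radii.
\end{proof}

\section{Permutations with restricted cycle lengths}\label{perm-sec}

Two examples illustrate the gain. In the first, fewer singularities have to be examined. In the second, the Darboux factor is not even of class~$\CC^1$.

\subsection{Distinct cycle lengths}
Let $f(z)=\prod_{j\ge1}(1+z^j/j)$, the main example of~\cite{FFGPP}. Following that paper, we write $f=Pe^V$, with
\begin{align*}
P&=(1+z)\exp\Bigl(\sum_{m=1}^{s+1}\frac{(-1)^{m-1}}m\bigl(\Li_m(z^m)-z^m\bigr)\Bigr),\\
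V&=\sum_{m\ge s+2}\frac{(-1)^{m-1}}m\sum_{j\ge2}\frac{z^{jm}}{j^m}.
\end{align*}
By Lemma~\ref{sa-lem}$(ii)$ and the expansions of polylogarithms \cite[\S1.5]{FFGPP}, $P$ has type $(-1,0)$ and any desired precision, relative to the roots of unity of order at most $s+1$. When $jm=n$ with $j\ge2$ and $m\ge s+2$, we have $j^{-m}\le(m/n)^{s+2}2^{s+2-m}$. Hence $[z^n]V=O(n^{-s-2})$. So $V$ and $e^V$ lie in $\CC^{s,\omega}$ with $\omega(h)=h\,\ell(h)$, and Theorem~\ref{main-thm} gives the following.

\begin{proposition}
The radial expansions of $f$ at the roots of unity of order at most $s+1$ determine $[z^n]f$ up to $O(n^{-s-1}\log^2n)$.
\end{proposition}

For instance, the terms through $n^{-3}$ are justified by $s=3$, that is, by $6$ points. The bound \eqref{old} requires $s=7$, that is, $22$ points.

\subsection{Rudin--Shapiro cycle lengths}
The Rudin--Shapiro signs $\varepsilon_j=\pm1$ satisfy $|\sum_{j\le N}\varepsilon_jz^j|\le C\sqrt N$ on $\overline D$; see~\cite{Rudin}. Consider the permutations whose cycle lengths $j$ all have $\varepsilon_j=1$, with a weight $2\vartheta>0$ per cycle. Their exponential generating function is
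\[
f(z)=(1-z)^{-\vartheta}e^{V(z)},\qquad V(z)=\vartheta\sum_{j\ge1}\frac{\varepsilon_jz^j}j .
\]
Here $V\notin\CC^1$, so only $s=0$ is available and $u_0<0$. Partial summation gives $V'(z)=O((1-|z|)^{-1/2})$. By a theorem of Hardy and Littlewood \cite[Theorem~5.1]{Duren}, $V$ is then H\"older continuous of exponent $\frac12$. Theorem~\ref{main-thm} applies with $\omega(h)=\sqrt h$.

\begin{proposition}
One has $[z^n]f=e^{V(1)}n^{\vartheta-1}/\Gamma(\vartheta)+O(\eta_n)$, where $\eta_n$ equals $n^{-1/2}$, $n^{-1/2}\log n$, or $n^{\vartheta-3/2}$ according as $\vartheta<1$, $\vartheta=1$, or $\vartheta>1$. This is an asymptotic equivalent for every $\vartheta>\frac12$.
\end{proposition}

\section{Conclusion}\label{conc-sec}

The remainder of the hybrid method is the product of two quantities: the smoothness $n^{-s}\omega(1/n)$ of the Darboux factor, and the mean of $|P|$ at distance $1/n$ from the unit circle. Its order is now known for every singular factor admitted in~\cite{FFGPP} and every modulus of continuity. Two finer points are left open. We have no closed form for $\kappa(a,s)$ when $-s-2<a<-1$. Also, Theorems \ref{const-thm} and~\ref{radial-thm} are proved for the classes $\CC^s$, and we have not treated their analogues for a general modulus.

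\end{document}
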